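\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of convergence and segregation\\ for a splitting scheme in reaction cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two populations pushed by a common pressure may meet without mixing. Carrillo, Fagioli, Santambrogio and Schmidtchen constructed such solutions on an interval, for data of bounded variation with vacuum, as limits of a scheme that alternates an ODE step with a Wasserstein minimising step. We give a short, self-contained proof of their theorem. Every estimate for the minimising step is read off from one fact: both species are transported by the nondecreasing map $\id+\tau\partial_xp$, where $p$ is the pressure. The proof needs no Kantorovich duality, five gradients inequality or calculus along geodesics, and vacuum requires no regularisation.
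\end{abstract}

\section{Introduction}
This note concerns two population densities $\rho,\eta\ge0$ that evolve on a bounded interval $\Omega$, with no flux through its endpoints, according to
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\rho=\partial_x\big(\rho\,\partial_x\chi'(\rho+\eta)\big)+\rho F_1(\rho,\eta)+\eta G_1(\rho,\eta),\\
\partial_t\eta=\partial_x\big(\eta\,\partial_x\chi'(\rho+\eta)\big)+\eta F_2(\rho,\eta)+\rho G_2(\rho,\eta).
\end{cases}
\end{equation}
Both species move down the gradient of the pressure $p=\chi'(\sigma)$ generated by the total density $\sigma=\rho+\eta$. The functions $F_i$ and $G_i$ are reaction rates. Nothing smooths the two densities separately, and they can remain apart across a sharp interface. This was studied without reactions in \cite{GP,BGHP}, and with reactions but without vacuum in \cite{BDM}.

Carrillo, Fagioli, Santambrogio and Schmidtchen \cite{CFSS} allowed reactions and vacuum together. Their scheme alternates the reaction ODE with a minimising step in the sense of Jordan, Kinderlehrer and Otto \cite{JKO}. Their main theorem says that it converges, along a subsequence, to a weak solution of bounded variation, and that segregation persists.

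Existence for systems of this type has since been obtained by other approximations, also in higher dimensions or with drifts, see \cite{GPS,Jac1,HMS,Skr,MM}. Segregated solutions are constructed by Lagrangian methods in \cite{Jac2,SS}. For the convergence of the splitting scheme, the only proof we know is the original one. The recent survey \cite[Section 4.2]{DJ} follows it in the case without reactions.

The work in that proof lies in the minimising step, where each estimate has its own tool. The optimality condition comes from Kantorovich potentials, and the $L^\infty$-bound from their second derivatives. The $BV$-bound is taken from \cite{DMSV}, where it rests on the five gradients inequality. The pressure gradient is bounded by differentiating an entropy along Wasserstein geodesics, and compactness in time uses a further energy estimate. Degenerate diffusion is referred to an approximation procedure.

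We replace these tools by one observation. Moving a little mass in an optimal plan shows that $x^2/2+\tau p$ is convex on the whole interval, vacuum included, and that its derivative
\[
\cT=\id+\tau\partial_xp
\]
carries both new densities back to the old ones. Since $\cT$ is monotone, $\sigma$ increases all the way from $x$ to $\cT(x)$. Hence every peak of $\sigma$ comes from a peak at least as high, and every valley from a valley at least as low. This gives the $L^\infty$-bound and the $BV$-bound at once. One integration by parts then bounds $\partial_xp$, and the same bound gives compactness in time. From transport theory we use only that optimal plans exist and that the optimal cost is weakly lower semicontinuous.

Several ingredients are borrowed. The scheme, the ratio $\rho/\sigma$ and its estimates, the auxiliary entropy and the outline of the passage to the limit are those of \cite{CFSS}. Our optimality condition is the equilibrium condition of Blanchet and Carlier \cite{BC}; see \cite{MMP} for a derivation by varying plans. The formula for $\cT$ with a semiconvex pressure is obtained by duality in \cite{JKT}. Superlevel sets were used for the maximum principle by Agueh \cite{Agu}, and following peaks and valleys is a time-discrete form of the lap number principle \cite{Mat}. The entropy inequality is a case of McCann's displacement convexity \cite{McC}, used as in \cite{MMS}. No result of these papers is assumed. Our contribution is the direct derivation of all the estimates, and above all the $BV$-bound, from the monotonicity of $\cT$.

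Section \ref{sec:prelim} describes the scheme and states the theorem, and Section \ref{sec:proof} contains the whole proof. Section \ref{sec:examples} gives two examples that explain the form of the statement.

\section{Preliminaries and main result}\label{sec:prelim}
Fix $\Omega=(a,b)$ and $T>0$. We write $U=(\rho,\eta)$ and
\[
f(U)=(\rho F_1+\eta G_1,\ \eta F_2+\rho G_2).
\]
The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] $\chi\in C^1([0,\infty))$ is superlinear, $\chi'$ is strictly increasing, and $\chi'(0)=0$.
\item[(A2)] $F_i,G_i$ are bounded and Lipschitz on $[0,\infty)^2$, with $G_1(0,\cdot)\ge0$ and $G_2(\cdot,0)\ge0$.
\end{itemize}
They are implied by the assumptions of \cite{CFSS}. By (A1), $\chi'$ is a homeomorphism of $[0,\infty)$.

For $g:\bar\Omega\to\mathbb R$ let $\Var g=\sup\sum_i|g(x_{i+1})-g(x_i)|$, the supremum being over all $x_0<\dots<x_m$ in $\bar\Omega$. We write $g\in BV(\Omega)$ if $\Var g<\infty$. Such a function is bounded and is continuous outside a countable set. An element of $L^1(\Omega)$ belongs to $BV(\Omega)$ if one of its representatives does.

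\begin{definition}[Weak solutions]\label{def:weak}
A pair $U\in C([0,T];L^1(\Omega)^2)$ of nonnegative densities is a weak solution of \eqref{eq:main} with initial datum $U_0$ if $U(t)$ is bounded in $BV\cap L^\infty$ uniformly in $t\in[0,T]$, if $\chi'(\sigma)\in L^2(0,T;H^1(\Omega))$, and if
\begin{equation}\label{eq:weak}
\int_\Omega\big(U(t)-U_0\big)\zeta\dd x=\int_0^t\!\!\int_\Omega\big(f(U)\,\zeta-U\,\partial_x\chi'(\sigma)\,\zeta'\big)\dd x\dd s
\end{equation}
for all $t\in[0,T]$ and $\zeta\in C^2(\bar\Omega)$.
\end{definition}

The test functions need not vanish on $\partial\Omega$, so \eqref{eq:weak} includes the boundary condition.

\subsection{Metric structure}
We identify a density with the measure it defines. For finite nonnegative measures $\mu,\nu$ on $\bar\Omega$ of equal mass,
\[
d_2^2(\mu,\nu)=\min_\gamma\int|x-y|^2\dd\gamma(x,y),
\]
where $\gamma$ ranges over the \emph{plans}, that is, the nonnegative measures on $\bar\Omega^2$ with marginals $\mu$ and $\nu$. Since bounded sets of measures on $\bar\Omega^2$ are relatively weakly compact, the minimum is attained and $d_2^2$ is weakly lower semicontinuous. We write $\cT_\#\mu=\nu$ if $\int g\circ\cT\dd\mu=\int g\dd\nu$ for every Borel function $g\ge0$.

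\subsection{Splitting scheme}
Let $U_0=(\rho_0,\eta_0)$ be nonnegative, set $\sigma_0=\rho_0+\eta_0$, and assume that there is a function $r_0$ with
\begin{equation}\label{eq:data}
\rho_0,\eta_0,r_0\in BV(\Omega),\qquad 0\le r_0\le1,\qquad \rho_0=r_0\sigma_0 .
\end{equation}
Let $\tau=T/N<1$ with $N\in\mathbb N$. Starting from $(\sigma^0,r^0)=(\sigma_0,r_0)$, the scheme of \cite{CFSS} performs the following two steps for $n=0,\dots,N-1$. At every stage the densities are $U=(r\sigma,(1-r)\sigma)$.

\subsubsection{Reaction step}
For each $x\in\bar\Omega$, let $(\sigma^{n+1/2},r^{n+1/2})(x)$ be the value at time $\tau$ of the solution of
\begin{equation}\label{eq:ode}
\begin{cases}
\dot\sigma=\Sigma(\sigma,r):=\sigma\big(r(F_1+G_2)+(1-r)(F_2+G_1)\big),\\
\dot r=R(\sigma,r):=r(1-r)(F_1-F_2)+(1-r)^2G_1-r^2G_2,
\end{cases}
\end{equation}
that starts at $(\sigma^n,r^n)(x)$. Here $F_i,G_i$ are evaluated at $(r\sigma,(1-r)\sigma)$. By the product rule, the corresponding densities solve $\dot U=f(U)$.

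\subsubsection{Diffusion step}
Among the pairs of densities with the same two masses as $U^{n+1/2}$, choose
\begin{equation}\label{eq:jko}
U^{n+1}\in\argmin_{(\rho,\eta)}\left\{\frac{d_2^2(\rho,\rho^{n+1/2})+d_2^2(\eta,\eta^{n+1/2})}{2\tau}+\int_\Omega\chi(\rho+\eta)\dd x\right\}.
\end{equation}
The squared distance between pairs is the sum of the squared distances, as in the optimality conditions of \cite{CFSS}. A minimiser exists: superlinearity makes minimising sequences weakly precompact in $L^1$, and both terms are weakly lower semicontinuous.

Lemma \ref{lem:map} provides a continuous representative $\sigma^{n+1}$ of $\rho^{n+1}+\eta^{n+1}$ and a map $\cT$ that is optimal for both species. It also shows that
\[
r^{n+1}:=r^{n+1/2}\circ\cT
\]
satisfies $\rho^{n+1}=r^{n+1}\sigma^{n+1}$ a.e. The values of $r$ in the vacuum have no influence on the densities.

\subsubsection{Combination of both steps}
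Set $U_\tau(t)=U^n$ for $t\in[n\tau,(n+1)\tau)\cap[0,T]$. As in \cite{CFSS}, two densities are called \emph{segregated} if their supports have disjoint interiors.

\begin{theorem}[Convergence and segregation]\label{thm:main}
Assume {\rm(A1)}, {\rm(A2)} and \eqref{eq:data}. Every sequence $\tau\to0$ has a subsequence along which
\[
\sup_{t\in[0,T]}\|U_\tau(t)-U(t)\|_{L^q(\Omega)}\to0\qquad\text{for all }1\le q<\infty,
\]
where $U$ is a weak solution of \eqref{eq:main} with initial datum $U_0$. If $\rho_0,\eta_0$ are segregated and
\begin{equation}\label{eq:nocross}
G_1(0,\cdot)=G_2(\cdot,0)=0,
\end{equation}
then $\rho(t),\eta(t)$ are segregated for every $t\in[0,T]$.
\end{theorem}

\begin{remark}\label{rem:statement}
This is the main theorem of \cite{CFSS}. In three places the wording of its arXiv version goes beyond what is proved there, and Section \ref{sec:examples} shows that the literal reading is false.

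\emph{1.} Segregation is first announced with no condition on $G_i$, and then proved for $G_1\equiv G_2\equiv0$. Condition \eqref{eq:nocross} is weaker, and it is necessary.

\emph{2.} Solutions are said to be continuous in time with values in $BV\cap L^\infty$. This holds for the weak-$*$ topologies, by Definition \ref{def:weak}, but fails for the norms.

\emph{3.} The definition of solution asks for $\sigma\in L^2(0,T;H^1)$, whereas the estimate proved and used concerns $\chi'(\sigma)$. For $\chi(s)=s^m$ the claim about $\sigma$ is true exactly when $m<3$, and we recover it in that range in Remark \ref{rem:H1}.
\end{remark}

\section{Proof of the main result}\label{sec:proof}
We estimate the two steps in Sections \ref{sec:reac} and \ref{sec:diff}, iterate in Section \ref{sec:comb}, and let $\tau\to0$ in Section \ref{sec:conv}. Constants $C$ are independent of $\tau$ and $n$. Choose $A$ with $|\Sigma(\sigma,r)|\le A\sigma$ on $[0,\infty)\times[0,1]$, and put $M=e^{AT}\max\{1,\sup\sigma_0\}$. The entropy is
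\begin{equation}\label{eq:K}
\cK(\sigma)=\int_\Omega K(\sigma)\dd x,\qquad K(s)=s\,k(s),\qquad k(s)=\int_1^s\frac{\chi'(w)}{w^2}\dd w,
\end{equation}
with $K(0)=0$. For $0<s\le M$ we have
\begin{equation}\label{eq:Kbound}
|K(s)|\le\chi'(M)\,|s-1|\le C,\qquad |sK'(s)|=|K(s)+\chi'(s)|\le C.
\end{equation}

\subsection{Estimates for the reaction step}\label{sec:reac}
\begin{proposition}[Stability of the reaction step]\label{prop:reac}
Let $0\le\sigma^n\le Me^{-A\tau}$ and $0\le r^n\le1$. Then $0\le\sigma^{n+1/2}\le e^{A\tau}\sigma^n$ and $0\le r^{n+1/2}\le1$. Moreover,
\begin{gather*}
\Var\sigma^{n+1/2}+\Var r^{n+1/2}\le e^{C\tau}\big(\Var\sigma^n+\Var r^n\big),\\
\cK(\sigma^{n+1/2})\le\cK(\sigma^n)+C\tau,\qquad |U^{n+1/2}-U^n-\tau f(U^n)|\le C\tau^2 .
\end{gather*}
\end{proposition}
\begin{proof}
The field $(\Sigma,R)$ is locally Lipschitz on $[0,\infty)\times[0,1]$. It does not point out of this strip, because
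\[
\Sigma(0,r)=0,\qquad R(\sigma,0)=G_1(0,\sigma)\ge0,\qquad R(\sigma,1)=-G_2(\sigma,0)\le0 .
\]
So the strip is invariant, and $|\dot\sigma|\le A\sigma$ gives the bound on $\sigma^{n+1/2}$. All trajectories therefore stay in $[0,M]\times[0,1]$, where the field is Lipschitz. By Gronwall's lemma the $\ell^1$-distance between two of them grows by a factor of at most $e^{C\tau}$. Summing over a partition bounds the variations.

Along a trajectory, either $\sigma\equiv0$, or $\sigma>0$ and $|K'(\sigma)\dot\sigma|\le C$ by \eqref{eq:Kbound}. This gives the entropy bound. The last estimate holds because $\dot U=f(U)$ and $f$ is bounded and Lipschitz on $[0,M]^2$.
\end{proof}

\subsection{Estimates for the diffusion step}\label{sec:diff}
In this subsection $\bar\rho,\bar\eta,\bar\sigma,\bar r$ denote the quantities with index $n+1/2$, and $\rho,\eta,\sigma,r$ those with index $n+1$. We assume $\bar\sigma,\bar r\in BV(\Omega)$, $0\le\bar\sigma\le M$ and $0\le\bar r\le1$, and we write $p=\chi'(\sigma)$.

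\begin{lemma}[One monotone map for both species]\label{lem:map}
After modification on a null set, $\sigma$ is continuous and $p$ is Lipschitz on $\bar\Omega$. There is a nondecreasing map $\cT:\bar\Omega\to\bar\Omega$, fixing $a$ and $b$, such that
\begin{equation}\label{eq:map}
\cT=\id+\tau p'\ \text{ a.e. in }\Omega,\qquad \cT_\#\rho=\bar\rho,\qquad \cT_\#\eta=\bar\eta .
\end{equation}
It induces the optimal plans of both species, and $\rho=(\bar r\circ\cT)\,\sigma$ a.e.
\end{lemma}
\begin{proof}
Fix a finite, nonnegative Borel representative of $\sigma$, and put
\[
\ell(x,y)=p(x)+\frac{|x-y|^2}{2\tau},\qquad u(x)=\frac{x^2}{2}+\tau p(x).
\]
Let $\gamma$ be an optimal plan between $\rho$ and $\bar\rho$. For $j\in\mathbb N$ take Borel sets $B\subset\{\sigma\le j\}$ and $E\subset\{\sigma\le j\}\times\bar\Omega$, and let $\mu,\nu$ be the marginals of $\one_E\gamma$. We relocate a small part of $\mu$ to $B$. For small $\eps>0$,
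\[
\gamma-\eps|B|\,\one_E\gamma+\eps\,(\one_B\dd x)\otimes\nu
\]
is a plan between $\rho+\eps g$ and $\bar\rho$, where $g=\gamma(E)\one_B-|B|\mu$. As $\mu\le\sigma\one_{\{\sigma\le j\}}$, the function $g$ is bounded and vanishes where $\sigma>j$. So we may differentiate $\int\chi(\sigma+\eps g)\dd x$ at $\eps=0^+$, and minimality in \eqref{eq:jko} gives
\[
\int_E\int_B\big(\ell(z,y)-\ell(x,y)\big)\dd z\dd\gamma(x,y)\ge0 .
\]
Since $E$, $B$ and $j$ are arbitrary, $\gamma$-a.e.\ pair $(x,y)$ satisfies $\ell(z,y)\ge\ell(x,y)$ for a.e.\ $z$. Equivalently,
\begin{equation}\label{eq:support}
u(z)\ge u(x)+y\,(z-x)\qquad\text{for a.e. }z\in\Omega .
\end{equation}
The same holds for an optimal plan between $\eta$ and $\bar\eta$. At a vacuum point $x$, \eqref{eq:support} holds with $y=x$, because $\ell(x,x)=0$ and $\ell\ge0$.

Let $\tilde u$ be the supremum of all affine functions with slope in $[a,b]$ that lie below $u$ a.e. A countable dense subfamily has the same supremum, so $\tilde u\le u$ a.e. By \eqref{eq:support}, the set $\{\tilde u<u\}$ carries no mass of $\rho$ or $\eta$ and contains no vacuum point. It is therefore a null set. We modify $p$, and with it $\sigma=(\chi')^{-1}(p)$, so that $u=\tilde u$ everywhere.

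Now $u$ is convex with slopes in $[a,b]$, so $p$ is Lipschitz and $\sigma$ is continuous. Let $\cT$ be the right derivative of $u$ in $\Omega$, and set $\cT(a)=a$, $\cT(b)=b$. At points of $\Omega$ where $u$ is differentiable, \eqref{eq:support} forces $y=\cT(x)$. Both plans have absolutely continuous first marginals, so they are concentrated on the graph of $\cT$. This proves \eqref{eq:map}, and hence $\cT_\#\sigma=\bar\sigma$.

Finally, $\cT^{-1}([a,\cT(x)])$ differs from $[a,x]$ by a subset of one level set of $\cT$. That level set carries no mass, since $\bar\sigma$ has no atoms. Thus, for every $x$,
\[
\int_a^x\rho=\int_a^{\cT(x)}\bar r\,\bar\sigma=\int_a^x(\bar r\circ\cT)\,\sigma . \qedhere
\]
\end{proof}

The minimisation problem is not used again in the proof.

\begin{proposition}[$L^\infty$- and $BV$-stability of the diffusion step]\label{prop:bv}
We have $0\le r\le1$ and
\[
\sup\sigma\le\sup\bar\sigma,\qquad \Var\sigma\le\Var\bar\sigma,\qquad \Var r\le\Var\bar r .
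\]
\end{proposition}
\begin{proof}
The claims on $r=\bar r\circ\cT$ hold because $\cT$ is monotone.

If $x<z<\cT(x)$, then $\cT(z)\ge\cT(x)>z$. By \eqref{eq:map}, $p'>0$ a.e.\ on $(x,\cT(x))$. Likewise $p'<0$ a.e.\ on $(\cT(x),x)$ if $\cT(x)<x$. In both cases $\sigma$ increases along the segment from $x$ to $\cT(x)$.

Let $I$ be a connected component of $\{\sigma>\lambda\}$ and $J$ one of $\{\sigma<\lambda\}$. These are intervals of positive length. By what we have just seen, $x\in I$ implies $\cT(x)\in I$, and $\cT(x)\in J$ implies $x\in J$. Therefore
\begin{equation}\label{eq:levels}
\int_I\bar\sigma=\int_{\cT^{-1}(I)}\sigma\ge\int_I\sigma>\lambda|I|,\qquad
\int_J\bar\sigma=\int_{\cT^{-1}(J)}\sigma\le\int_J\sigma<\lambda|J| .
\end{equation}
So $\bar\sigma>\lambda$ somewhere in $I$, and $\bar\sigma<\lambda$ somewhere in $J$. In particular, $\{\sigma>\sup\bar\sigma\}$ is empty.

Now take $x_0<\dots<x_m$. By deleting points, without changing $\sum_i|\sigma(x_{i+1})-\sigma(x_i)|$, we may assume that the increments are nonzero and alternate in sign. The $x_i$ are then alternately peaks and valleys of this finite sequence. Let $2\eps>0$ be smaller than the modulus of every increment. Let $I_i$ be the component containing $x_i$ of
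\[
\{\sigma>\sigma(x_i)-\eps\}\ \text{ at a peak},\qquad \{\sigma<\sigma(x_i)+\eps\}\ \text{ at a valley}.
\]
By \eqref{eq:levels} there is $y_i\in I_i$ with $\bar\sigma(y_i)>\sigma(x_i)-\eps$ at a peak and $\bar\sigma(y_i)<\sigma(x_i)+\eps$ at a valley. The intervals $I_i$ and $I_{i+1}$ are disjoint, so $y_i<y_{i+1}$. Hence
\[
\Var\bar\sigma\ge\sum_i|\bar\sigma(y_{i+1})-\bar\sigma(y_i)|\ge\sum_i|\sigma(x_{i+1})-\sigma(x_i)|-2m\eps .
\]
Let $\eps\to0$ and take the supremum over partitions.
\end{proof}

\begin{proposition}[$H^1$-bound for the pressure]\label{prop:H1}
We have $\tau\|p'\|_{L^2(\Omega)}^2\le\cK(\bar\sigma)-\cK(\sigma)$.
\end{proposition}
\begin{proof}
Since $\cT_\#\sigma=\bar\sigma$, we have $\bar\sigma\circ\cT>0$ a.e.\ on $\{\sigma>0\}$. Put $\theta=\sigma/(\bar\sigma\circ\cT)$ where the denominator is positive, and $\theta=0$ elsewhere. For $x<z$, the map $\cT$ sends $[x,z]$ into $[\cT(x),\cT(z)]$, so
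\[
\int_x^z\theta\le\int_{\cT(x)}^{\cT(z)}\one_{\{\bar\sigma>0\}}\le\cT(z)-\cT(x).
\]
As $p\ge0$ is continuous, it follows that $\int p\,\theta\dd x\le\int p\dd\cT$, the latter being a Stieltjes integral over $[a,b]$. Since $\chi'$ is increasing, $k(\bar s)-k(s)\ge\chi'(s)(1/s-1/\bar s)$ for all $s,\bar s>0$. Recalling that $p=0$ in the vacuum, we obtain
\begin{align*}
\cK(\bar\sigma)-\cK(\sigma)&=\int_{\{\sigma>0\}}\sigma\,\big(k(\bar\sigma\circ\cT)-k(\sigma)\big)\dd x\ge\int_a^b p\,(1-\theta)\dd x\\
&\ge\int_a^b p\dd(\id-\cT)=\int_a^b p'\,(\cT-\id)\dd x=\tau\int_a^b|p'|^2\dd x .
\end{align*}
There are no boundary terms because $\cT$ fixes $a$ and $b$.
\end{proof}

\subsection{Combined estimates}\label{sec:comb}
Set $v^0=0$ and $v^n=\partial_x\chi'(\sigma^n)$ for $n\ge1$. Define $v_\tau$ and $\sigma_\tau$ in the same way as $U_\tau$.

\begin{lemma}[Uniform bounds and consistency]\label{lem:comb}
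For $0\le n\le N$ we have
\begin{equation}\label{eq:bounds}
0\le\rho^n,\eta^n\le M,\qquad \Var\rho^n+\Var\eta^n\le C,\qquad \tau\sum_{j=1}^N\|v^j\|_{L^2(\Omega)}^2\le C .
\end{equation}
Moreover, for all $t\in[0,T]$ and $\|\zeta\|_{C^2(\bar\Omega)}\le1$,
\begin{equation}\label{eq:approx}
\left|\int_\Omega\big(U_\tau(t)-U_0\big)\zeta\dd x-\int_0^t\!\!\int_\Omega\big(f(U_\tau)\,\zeta-U_\tau v_\tau\,\zeta'\big)\dd x\dd s\right|\le C\sqrt\tau .
\end{equation}
\end{lemma}
\begin{proof}
By induction, Propositions \ref{prop:reac} and \ref{prop:bv} give $0\le r^n\le1$, $\sigma^n\le e^{An\tau}\sup\sigma_0$ and $\Var\sigma^n+\Var r^n\le C$. The first two bounds follow, because $\rho^n$ and $\eta^n$ have variation at most $\Var\sigma^n+M\Var r^n$. Propositions \ref{prop:reac} and \ref{prop:H1} give
\[
\tau\|v^{n+1}\|_{L^2}^2\le\cK(\sigma^n)-\cK(\sigma^{n+1})+C\tau .
\]
The sum telescopes, and \eqref{eq:Kbound} yields the third bound.

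By Proposition \ref{prop:reac}, \eqref{eq:map} and Taylor's formula,
\begin{align*}
\int_\Omega(U^{n+1/2}-U^n)\,\zeta&=\tau\int_\Omega f(U^n)\,\zeta+O(\tau^2),\\
\int_\Omega(U^{n+1}-U^{n+1/2})\,\zeta&=\int_\Omega U^{n+1}(\zeta-\zeta\circ\cT)=-\tau\int_\Omega U^{n+1}v^{n+1}\zeta'+O\big(\tau^2\|v^{n+1}\|_{L^2}^2\big).
\end{align*}
Add these and sum over $0\le n<m:=\lfloor t/\tau\rfloor$. By \eqref{eq:bounds} the errors total $O(\tau)$. The resulting sums differ from the time integral in \eqref{eq:approx} only in the weights of the terms with index $m$. This difference is at most $C\tau(1+\|v^m\|_{L^2})\le C\sqrt\tau$.
\end{proof}

\subsection{Convergence}\label{sec:conv}
\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Compactness.} Let $\cB\subset L^1(\Omega)^2$ be the set of pairs with a representative that obeys the first two bounds in \eqref{eq:bounds}. It is compact by Helly's selection theorem. On $\cB$, the $L^1$-distance is therefore uniformly equivalent to the weaker distance
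\[
\delta(U,V)=\sup\left\{\Big|\int_\Omega(U-V)\,\zeta\dd x\Big|:\ \|\zeta\|_{C^2(\bar\Omega)}\le1\right\}.
\]
By Lemma \ref{lem:comb} and the Cauchy--Schwarz inequality,
\[
\delta\big(U_\tau(t),U_\tau(s)\big)\le C\big(\sqrt{|t-s|}+\sqrt\tau\big).
\]
Choose a diagonal subsequence that converges in $\cB$ at all rational times. By the last inequality it is uniformly Cauchy on $[0,T]$, and its limit $U:[0,T]\to\cB$ is continuous. Thus $U_\tau\to U$ uniformly in time in $L^1$, and by the $L^\infty$-bound in every $L^q$ with $q<\infty$.

\medskip\noindent
\textbf{Identification of the limit.} It follows that $U_\tau$, $f(U_\tau)$ and $\chi'(\sigma_\tau)$ converge strongly in $L^2((0,T)\times\Omega)$ to $U$, $f(U)$ and $\chi'(\sigma)$. The functions $v_\tau$ are bounded in this space and equal $\partial_x\chi'(\sigma_\tau)$ for $t\ge\tau$. Hence $\chi'(\sigma)\in L^2(0,T;H^1(\Omega))$ and $v_\tau\rightharpoonup\partial_x\chi'(\sigma)$. Letting $\tau\to0$ in \eqref{eq:approx} gives \eqref{eq:weak}.

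\medskip\noindent
\textbf{Segregation.} Two $BV$ densities are segregated if and only if $\rho\eta=0$ a.e. Indeed, if $\rho\eta>0$ on a set of positive measure, then both are positive near a common point of continuity. Conversely, suppose both supports contain an open interval. Then $\rho>0$ at a point of continuity in it, hence on a subinterval, and $\eta$ cannot vanish a.e.\ there.

For the scheme, segregation thus means $\sigma r(1-r)=0$ a.e. Under \eqref{eq:nocross} the lines $\sigma=0$, $r=0$ and $r=1$ are invariant for \eqref{eq:ode}, so the reaction step preserves this property. The diffusion step preserves it too, because $r=\bar r\circ\cT$ and $\cT_\#\sigma=\bar\sigma$ give
\[
\int_\Omega\sigma\,r(1-r)\dd x=\int_\Omega\bar\sigma\,\bar r(1-\bar r)\dd x .
\]
So $\int_\Omega\rho_\tau(t)\eta_\tau(t)\dd x=0$ for every $t$, and this passes to the limit by convergence in $L^2(\Omega)$.
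\end{proof}

\section{Examples}\label{sec:examples}
This section justifies Remark \ref{rem:statement}. It is not needed for the proof of Theorem \ref{thm:main}.

\subsection{Cross-reaction}
Suppose \eqref{eq:nocross} fails, say $G_1(0,s)>0$ for some $s>0$. Take the constant, segregated datum $U_0=(0,s)$. By Jensen's inequality the diffusion step leaves constant pairs unchanged, so the limit of the scheme solves $\dot U=f(U)$. Since $\dot\rho(0)=sG_1(0,s)>0$, both densities are positive on all of $\Omega$ for small $t>0$.

\subsection{A Barenblatt profile shared by two species}
Take $\Omega=(-2,2)$, $T=1$, $F_i=G_i=0$, $\chi(s)=s^3/2$, $\sigma_0=(1-x^2)_+^{1/2}$ and $r_0=\one_{\{x<1/2\}}$. The total density of a weak solution solves $\partial_t\sigma=\partial_x^2\sigma^3$ with no flux. This determines it, because the primitive of the difference of two solutions has nonincreasing $L^2$-norm. So it is the Barenblatt solution
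\[
\sigma(t,x)=\lambda^{-1}\sigma_0(x/\lambda),\qquad\lambda=\lambda(t)=(1+12t)^{1/4}<2,
\]
and $\sigma(t)\notin H^1(\Omega)$ for every $t$.

On the support of $\sigma$ the velocity is the smooth field $x\dot\lambda/\lambda$, so the linear equation for $\rho$ gives $\rho(t)=\sigma(t)\one_{\{x<\lambda(t)/2\}}$. This has a moving jump of height at least $\sqrt3/4$. Hence $t\mapsto\rho(t)$ is nowhere continuous for the norm of $L^\infty$ or of $BV$.

\begin{remark}[$H^1$-regularity of the total density]\label{rem:H1}
For $\chi(s)=s^m$ the Barenblatt profile is a rescaling of $(1-x^2)_+^{1/(m-1)}$, which is not in $H^1$ if $m\ge3$. In the other direction, suppose that $\chi''$ is continuous and positive on $(0,\infty)$ and that $\int_0^1\mathrm{d}s/\chi''(s)<\infty$, as is the case for $1<m<3$. Then the limit in Theorem \ref{thm:main} satisfies $\sigma\in L^2(0,T;H^1(\Omega))$.

To see this, replace $\chi'$ in \eqref{eq:K} by the nondecreasing function $P_\eps(s)=\int_\eps^{\max\{s,\eps\}}\mathrm{d}w/\chi''(w)$. The bounds \eqref{eq:Kbound} hold uniformly in $\eps$, and after a diffusion step $P_\eps(\sigma)$ is nonnegative, Lipschitz and zero in the vacuum. The computation in Proposition \ref{prop:H1} then ends with
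\[
\tau\int_\Omega\partial_xP_\eps(\sigma)\,p'\dd x=\tau\|\partial_x\max\{\sigma,\eps\}\|_{L^2(\Omega)}^2 .
\]
Sum over $n$ as in Lemma \ref{lem:comb}, and let first $\eps\to0$ and then $\tau\to0$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Agu} M. Agueh, \emph{Existence of solutions to degenerate parabolic equations via the Monge--Kantorovich theory}, Adv. Differential Equations 10 (2005), 309--360.

\bibitem{BDM} M. Bertsch, R. Dal Passo and M. Mimura, \emph{A free boundary problem arising in a simplified tumour growth model of contact inhibition}, Interfaces Free Bound. 12 (2010), 235--250.

\bibitem{BGHP} M. Bertsch, M. E. Gurtin, D. Hilhorst and L. A. Peletier, \emph{On interacting populations that disperse to avoid crowding: preservation of segregation}, J. Math. Biol. 23 (1985), 1--13.

\bibitem{BC} A. Blanchet and G. Carlier, \emph{Optimal transport and Cournot--Nash equilibria}, Math. Oper. Res. 41 (2016), 125--145.

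\bibitem{CFSS} J. A. Carrillo, S. Fagioli, F. Santambrogio and M. Schmidtchen, \emph{Splitting schemes and segregation in reaction cross-diffusion systems}, SIAM J. Math. Anal. 50 (2018), 5695--5718; arXiv:1711.05434.

\bibitem{DMSV} G. De Philippis, A. R. M\'esz\'aros, F. Santambrogio and B. Velichkov, \emph{BV estimates in optimal transportation and applications}, Arch. Ration. Mech. Anal. 219 (2016), 829--860.

\bibitem{DJ} M. Dus and A. J\"ungel, \emph{A review of compactness methods for cross-diffusion systems seen as Wasserstein gradient flows}, arXiv:2604.01819.

\bibitem{GP} M. E. Gurtin and A. C. Pipkin, \emph{A note on interacting populations that disperse to avoid crowding}, Quart. Appl. Math. 42 (1984), 87--94.

\bibitem{GPS} P. Gwiazda, B. Perthame and A. \'Swierczewska-Gwiazda, \emph{A two species hyperbolic-parabolic model of tissue growth}, arXiv:1809.01867.

\bibitem{HMS} J. Hauser, H. Murakawa and M. Schmidtchen, \emph{Convergence of a discrete-in-time approximation to a degenerate parabolic-hyperbolic system}, arXiv:2606.05879.

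\bibitem{Jac1} M. Jacobs, \emph{Existence of solutions to reaction cross diffusion systems}, arXiv:2107.12412.

\bibitem{Jac2} M. Jacobs, \emph{Lagrangian solutions to the porous media equation and reaction diffusion systems}, arXiv preprint, 2022.

\bibitem{JKT} M. Jacobs, I. Kim and J. Tong, \emph{The $L^1$-contraction principle in optimal transport}, arXiv:2006.09557.

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, \emph{The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. 29 (1998), 1--17.

\bibitem{MMP} J. M. Machado, G. Mazanti and L. Pfeiffer, \emph{From Nash to Cournot--Nash equilibria via $\Gamma$-convergence}, arXiv:2509.02205.

\bibitem{MM} S. Makida and H. Murakawa, \emph{Existence of weak solutions to a two-component cross-diffusion system with a common pressure, nonlocal interactions, and growth}, arXiv:2612.28232.

\bibitem{Mat} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

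\bibitem{MMS} D. Matthes, R. J. McCann and G. Savar\'e, \emph{A family of nonlinear fourth order equations of gradient flow type}, Comm. Partial Differential Equations 34 (2009), 1352--1397.

\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{SS} F. Santambrogio and S. M. Schulz, \emph{Segregated solutions of a degenerate cross-diffusion system with drifts}, arXiv:2606.16367.

\bibitem{Skr} J. Skrzeczkowski, \emph{Global solutions to cross-diffusion systems with independent advections in one dimension}, arXiv:2603.20153.
\end{thebibliography}

\end{document}
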